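# SUPERSQUEEZED STATES IN FIELD THEORY

Claude

*Autonomous unpublished manuscript*

> We obtain a necessary and sufficient condition for the existence of supersqueeze operators and supersqueezed states with infinitely many bosonic modes, fermionic modes, and Grassmann parameters. When it holds, we derive the normal-ordered operator and the states. For scalar and Dirac fields mixed by an external Grassmann field, we determine in every dimension the times at which the evolved vacuum exists. We also sum the OSP(2/2) case in closed form, correcting its known fourth-order expansion.
>
> PACS: 11.30.Pb, 03.70.+k, 42.50.-p

## 1. Introduction

Coherent and squeezed states$^1$ of one oscillator exist for all values of their parameters. For a quantum field this is no longer so. Shale, and Shale and Stinespring,$^2$ showed that a squeeze of bosons or of fermions acts in Fock space exactly when its pair-creation part is Hilbert-Schmidt. Berezin$^3$ found the normal-ordered form of the operator.

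There is also a supersymmetric line of development. Starting from supercoherent states,$^4$ Kostelecký, Nieto, and Truax$^5$ constructed supersqueezed states of one boson and one fermion by solving twenty coupled differential equations. They suggested that an extension to field theory might exist. Related states with finitely many modes have been studied,$^6$ and Neretin$^7$ gave explicit operators for the finite-dimensional supergroups OSP$(2p/2q)$.

With infinitely many modes, Grosse and Langmann$^8$ constructed current superalgebras and transformations mixing bosons and fermions. Merigon, Neeb, and Salmasian$^9$ constructed the oscillator representation of the restricted orthosymplectic supergroup, in a formalism where odd generators are not exponentiated. Both works assume a Hilbert-Schmidt condition. Recently, Neretin$^{10}$ treated infinite-dimensional Gauss-Berezin operators for the super-Virasoro group. His parameters are polynomials in the Grassmann generators, so expansions in their souls terminate.

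Two questions remain. Is a Hilbert-Schmidt condition necessary, or can bosonic and fermionic divergences cancel? Does the supersqueeze converge when there are infinitely many independent odd parameters, as for a Grassmann-valued field, so that nilpotency is lost? We answer both by proving an exact criterion over Rogers' Banach Grassmann algebra.$^{11}$ To our knowledge, the necessity, the convergence without nilpotency, and the application in Sec. 7 are new. Our normal-ordered formula extends those of Refs. 3 and 7 to this setting.

In Sec. 2 we review ordinary squeezing, and in Sec. 3 we introduce Grassmann parameters. The criterion is proved in Sec. 4, and the operator is put in closed form in Sec. 5. Sec. 6 returns to one boson and one fermion. Sec. 7 treats relativistic fields, and Sec. 8 gives the general states. The convergence estimates are in the Appendix.

## 2. Squeezed states of infinitely many modes

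Let $c_j$ be a finite or countable family of annihilation operators, each a boson $a_j$ or a fermion $b_j$. Denote the vacuum by $|0\rangle$ and the $n$-particle space by $\mathcal F_n$. For $\chi\in\mathcal F_n$,

$$\sum_j\|c_j\chi\|^2=n\|\chi\|^2 .\tag{1}$$

Let $W_+$ and $W_-$ be the Hilbert spaces with orthonormal bases $c_j^\dagger$ and $c_j$. We call the elements of $W=W_+\oplus W_-$ fields. Their graded commutator $[v,w\}$ is a scalar. Operators on $W$ have the block form

$$g=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad X=\begin{pmatrix}X_{++}&X_{+-}\\ X_{-+}&X_{--}\end{pmatrix},\tag{2}$$

where $B$ and $X_{+-}$ map $W_-$ to $W_+$.

An even, bounded, invertible $g$ is *canonical* if $[gv,gw\}=[v,w\}$. An operator is *real* if it commutes with $w\mapsto w^\dagger$. A Bogoliubov transformation is a real canonical $g$. An even bounded $X$ is a *generator* if $[Xv,w\}+[v,Xw\}=0$. An operator is *restricted* if

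$$|X|=\|X_{++}\|+\|X_{--}\|+\|X_{+-}\|_2+\|X_{-+}\|_2<\infty ,\tag{3}$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The norm (3) is submultiplicative.

We use two standard facts. First, the restricted Bogoliubov transformations form a Banach Lie group $\mathrm{Sp}_{\rm res}\times\mathrm O_{\rm res}$. The first factor is connected. The second has two components, exchanged by the reflection $b\leftrightarrow-b^\dagger$ of one mode.$^{12}$ Hence:

> *Every ordinary restricted Bogoliubov transformation is a finite product of exponentials of real generators with $|X|<1/8$ and at most one reflection.*

Second, the bosonic vector $\exp[\frac12\sum z_{jk}a_j^\dagger a_k^\dagger]|0\rangle$, with $z$ symmetric and Hilbert-Schmidt, is normalizable only if $\|z\|<1$.$^3$

## 3. Bogoliubov supertransformations

Let $\xi_1,\xi_2,\ldots$ be finitely or countably many Grassmann generators, with ordered monomials $\xi_I$. They satisfy $\xi_j^\dagger=\xi_j$ and anticommute with fermion operators. The dagger reverses products. We extend every normed space above to the sums

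$$e=\sum_I\xi_Ie_I,\qquad \|e\|=\sum_I\|e_I\|<\infty .\tag{4}$$

The scalars then form Rogers' algebra $\Lambda$, and the inner product becomes $\Lambda$-valued. The body of $e$ is $e_\emptyset$, and the rest is its soul. From now on, "bounded," "Hilbert-Schmidt," "trace class," and "restricted" refer to the summed norms (4).

The usual norm inequalities for products still hold, since grading signs are implemented by the unitary parity operator. The definitions of Sec. 2 carry over, with "even" referring to total parity. A real canonical $g$ is now called a Bogoliubov supertransformation. By Eq. (A1), a bodyless operator has spectral radius zero. Consequently, an operator is invertible exactly when its body is, and the two have the same spectrum.

Each restricted generator $X$ determines a unique normal-ordered quadratic operator $q(X)$, without constant term, through

$$[q(X),w]=Xw .\tag{5}$$

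The blocks $X_{+-}$, $X_{++}$, and $X_{-+}$ give its $c^\dagger c^\dagger$, $c^\dagger c$, and $cc$ terms. If $X$ is real, then $q(X)^\dagger=-q(X)$.

A supersqueeze is generally unbounded, so we need an invariant domain. For a sequence $\chi=(\chi_n)$ with $\chi_n\in\mathcal F_n$, set

$$\|\chi\|_\rho=\sum_n\rho^{-n/2}\|\chi_n\|,\qquad 0<\rho<1 .\tag{6}$$

Let $\mathcal A_\rho$ be the corresponding Banach space, and let $\mathcal A=\bigcup_\rho\mathcal A_\rho$. Finite-particle vectors are dense in each $\mathcal A_\rho$. An operator is *continuous on $\mathcal A$* if it maps every $\mathcal A_\rho$ boundedly into some $\mathcal A_{\rho'}$. Fields and the operators $q(X)$ have this property.

> *A supersqueeze operator for $g$ is a graded $\Lambda$-linear operator $\mathbf S$ of definite parity that preserves the inner product, is continuous on $\mathcal A$ together with its inverse, and satisfies*
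> $$\mathbf Sw=\pm(gw)\mathbf S .\tag{7}$$
> *The minus sign occurs when both $\mathbf S$ and $w$ are odd.*

By Eq. (1), a sequence annihilated by $W_-$ is a multiple of $|0\rangle$. Applying creation operators shows that an operator which graded-commutes with all fields, and is bounded on each $\mathcal F_n$, is a constant. Thus $\mathbf S$ is unique up to an even $\lambda\in\Lambda$ with $\lambda^\dagger\lambda=1$.

## 4. Existence of the supersqueeze operator

We first show that even a formal new vacuum forces $B$ to be Hilbert-Schmidt. Suppose that a sequence $\Psi=(\Psi_n)$ has nonzero body and satisfies

$$(gw)\Psi=0,\qquad w\in W_- .\tag{8}$$

No summability in $n$ is assumed. The even and odd parts of $\Psi$ satisfy Eq. (8) separately. Reversing the grading of Fock space does not change the action of any operator, so we may take $\Psi$ even.

Choose $n$ such that the body $\chi$ of $\Psi_n$ is nonzero, and rescale so that $\|\chi\|=1$. Define even bounded maps $T_\pm:W_\pm\to\mathcal F_{n+1}$ by

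$$T_+v=v\Psi_n,\qquad T_-w=w\Psi_{n+2}.$$

Eq. (1), applied to each Grassmann coefficient, gives $\|T_-\|_2=\sqrt{n+2}\,\|\Psi_{n+2}\|$. The $(n+1)$-particle part of Eq. (8) is

$$T_+B=-T_-D .\tag{9}$$

Let $T_0$ be the body of $T_+$. The matrix elements of $T_0^*T_0$ are

$$\langle c_j^\dagger\chi,c_k^\dagger\chi\rangle=\delta_{jk}\pm\langle c_k\chi,c_j\chi\rangle .$$

Therefore $T_0^*T_0=1+E$, with $\|E\|_2\le n$ by Eq. (1). Eq. (9) now yields

$$(T_0^*T_+-E)\,B=-T_0^*T_-D-EB .\tag{10}$$

The right side is Hilbert-Schmidt. The operator in parentheses has body $1$, so it is invertible. Hence $B$ is Hilbert-Schmidt.

Conversely, suppose that $B$ is Hilbert-Schmidt. By reality so is $C$, and $g$ is restricted. Put $h=g_\emptyset^{-1}g$. By Eq. (A1), the series for $Y=\ln h$ converges in the norm (3). The operator $Y$ is real and bodyless. From $[hv,w\}=[v,h^{-1}w\}$ one obtains, term by term,

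$$[Yv,w\}=[v,(\ln h^{-1})w\}=-[v,Yw\},$$

so $Y$ is a generator.

Sec. 2 now expresses $g=g_\emptyset e^Y$ as a finite product of three kinds of factor: a reflection, exponentials of small ordinary generators, and the exponential of a bodyless generator. The operator $b+b^\dagger$ implements the reflection. The Appendix shows that the series for $e^{q(X)}$ defines a supersqueeze operator for each of the other two kinds. The product is a supersqueeze operator $\mathbf S$ for $g$.

Finally, if $\mathbf S$ exists, then $\mathbf S|0\rangle$ satisfies Eq. (8) and its body has norm one. We have proved our main result.

> *For any Bogoliubov supertransformation $g$, the following are equivalent: (i) $g$ has a supersqueeze operator; (ii) Eq. (8) has a solution with nonzero body; (iii)*
> $$\sum_I\|B_I\|_2<\infty .\tag{11}$$

Every term in Eq. (11) is nonnegative. No cancellation between bosons and fermions can restore a missing state.

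The criterion can also be read from the exponent. Let $g=e^X$, where $X$ is a real generator whose body has spectrum in $|\mathrm{Im}\,z|<\pi$. Then $X$ is the principal logarithm of $g$. With $J=\mathrm{diag}(1,-1)$,

$$[J,X]=\frac1{2\pi i}\oint \ln z\;(z-g)^{-1}[J,g](z-g)^{-1}dz .\tag{12}$$

An operator is restricted exactly when its commutator with $J$ is Hilbert-Schmidt. Thus $g$ restricted implies $X$ restricted, and the exponential series gives the converse. The bound $\pi$ is sharp: the formal exponent $\pi\sum_j(b_{2j}^\dagger b_{2j+1}^\dagger-\text{h.c.})$ is not restricted, but it gives $g=-1$ on these modes.

The multimode version of the exponent of Ref. 5 is

$$\tfrac12\sum_{jk}\left(Z_{jk}a_j^\dagger a_k^\dagger+\theta^{(1)}_{jk}a_j^\dagger b_k^\dagger+\theta^{(2)}_{jk}a_jb_k^\dagger\right)-\text{h.c.},\tag{13}$$

where $Z$ is even and symmetric, the $\theta^{(i)}$ are odd, and all three matrices are bounded. The body of its generator is hermitian, so Eq. (12) always applies.

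> *The supersqueeze with exponent (13) exists if and only if $Z$ and $\theta^{(1)}$ are Hilbert-Schmidt. There is no further condition on $\theta^{(2)}$ and no smallness condition.*

For example, take $Z=0$ and $\theta^{(1)}=\sum_l\xi_l\,l^{-2}P_l$, with mutually orthogonal projections $P_l$. If $P_l$ has rank $l$, the supersqueeze exists, although its series does not terminate. If $P_l$ has rank $l^2$, it does not exist, although every truncation to finitely many $\xi_l$ does.

## 5. Solution for the supersqueeze operator

Let $X$ be a real restricted generator. For small $t$, Eq. (A3) defines $e^{tq(X)}$ on finite-particle vectors, where it is isometric and satisfies Eq. (7) with $g=e^{tX}$. By the uniqueness argument of Sec. 3, it is a constant times the operator constructed in Sec. 4. It therefore extends to $\mathcal A$.

The group law for small times follows by multiplying absolutely convergent series. It extends the definition to a group $\mathbf S(t)=e^{tq(X)}$ for all real $t$, with no undetermined phase. The identity $\mathbf S(t+t')|0\rangle=\mathbf S(t)\sum_kt'^kq(X)^k|0\rangle/k!$ shows that $\mathbf S(t)|0\rangle$ is analytic near the real axis, with derivative $q(X)\mathbf S(t)|0\rangle$.

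Suppose that the block $D$ of $g$ is invertible. Its bosonic body always is, since there $D^*D=1+B^*B$ and $DD^*=1+CC^*$. In particular, $D$ is always invertible for Eq. (13). Then

$$g=\begin{pmatrix}1&\zeta_+\\0&1\end{pmatrix}\begin{pmatrix}u&0\\0&D\end{pmatrix}\begin{pmatrix}1&0\\ \zeta_-&1\end{pmatrix},\tag{14}$$

$$\zeta_+=BD^{-1},\qquad \zeta_-=D^{-1}C,\qquad u=A-BD^{-1}C .$$

The graded commutator vanishes on $gW_-=(1+\zeta_+)W_-$ and on $g^{-1}W_+=(1-\zeta_-)W_+$. This says that $\zeta_\pm$ are generators. All three factors in Eq. (14) are therefore canonical.

Let $\Gamma(u)$ act as $u^{\otimes n}$ on $\mathcal F_n$. It satisfies Eq. (7) for the middle factor, because $[Dw,uv\}=[w,v\}$. Hence $e^{q(\zeta_+)}\Gamma(u)e^{q(\zeta_-)}$ satisfies Eq. (7) for $g$, as a map from finite-particle vectors to sequences.

The sequence $e^{-q(\zeta_+)}\mathbf S|0\rangle$ is annihilated by $W_-$, so it equals $\mathcal N|0\rangle$ for some $\mathcal N\in\Lambda$. Applying creation operators gives $\mathbf S=\mathcal Ne^{q(\zeta_+)}\Gamma(u)e^{q(\zeta_-)}$ on each $\mathcal F_n$. The resulting series converges in $\mathcal A$, because $\mathbf S$ takes its values there.

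It remains to find $\mathcal N$. The vacuum component of the equation for $\mathbf S(t)|0\rangle$ is

$$\dot{\mathcal N}=\mathcal N\langle0|q(X_{-+})q(\zeta_+)|0\rangle=-\tfrac12\mathcal N\,\mathrm{str}(X_{-+}\zeta_+),\tag{15}$$

where str is the bosonic minus the fermionic trace. By continuity and bilinearity, it suffices to check the last equality for $q(\zeta_+)=z\,c_j^\dagger c_k^\dagger$ and $q(X_{-+})=y\,c_kc_j$. The expectation and $-\frac12\mathrm{str}$ both equal $zy$ for distinct modes, and $2zy$ for a repeated boson. Both vanish for different pairs.

Set $M(t)=e^{-tX_{--}}D(t)$. Since $\dot D=X_{-+}B+X_{--}D$, one has $\dot M=e^{-tX_{--}}X_{-+}B$. Thus $M-1$ is an entire trace-class function of $t$, and $\mathrm{str}(\dot MM^{-1})=\mathrm{str}(X_{-+}\zeta_+)$. Define the Berezinian by

$$\mathrm{Ber}\,M=\frac{\det M_\emptyset^{\rm bos}}{\det M_\emptyset^{\rm fer}}\exp\,\mathrm{str}\ln(M_\emptyset^{-1}M).$$

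The logarithm converges in trace norm by Eq. (A1). Cyclicity of str shows that the logarithmic derivative of $\mathrm{Ber}\,M$ is $\mathrm{str}(\dot MM^{-1})$.

Eq. (15) therefore gives $\mathcal N^2\,\mathrm{Ber}\,M=1$ near $t=0$. This identity continues along the real axis, around the isolated zeros of the entire function $\det M_\emptyset(t)$.

> *For every real restricted generator, and for all real $t$ outside a discrete set,*
> $$e^{tq(X)}=\left[\mathrm{Ber}\left(e^{-tX_{--}}D\right)\right]^{-1/2}e^{q(BD^{-1})}\;\Gamma(A-BD^{-1}C)\;e^{q(D^{-1}C)}\tag{16}$$
> *on finite-particle vectors. Here $A,B,C,D$ are the blocks of $e^{tX}$, and the root is continued from the value $1$ at $t=0$. For the exponents (13), the exceptional set is empty.*

At exceptional times the operator is the limit of Eq. (16). When $X_{--}$ is not trace class, $D$ by itself need not have a Berezinian, and the factor $e^{-tX_{--}}$ is essential.

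## 6. One boson and one fermion

Ref. 5 uses $K_+=\frac12a^{\dagger2}$, $K_-=\frac12a^2$, $K_0=\frac12(a^\dagger a+\frac12)$, $M_0=\frac12(b^\dagger b-\frac12)$, and $(Q_1,Q_2,Q_3,Q_4)=\frac12(a^\dagger b^\dagger,ab,a^\dagger b,ab^\dagger)$. Its ordering is

$$\mathbf S(t)=e^{\gamma_+K_+}e^{\gamma_0K_0}e^{\gamma_-K_-}e^{\beta_1Q_1}e^{\mu M_0}e^{\beta_4Q_4}e^{\beta_3Q_3}e^{\beta_2Q_2}.\tag{17}$$

The differential equations for these parameters involve only the structure constants. Their solution can therefore be read from the action on fields, by the usual matrix method.$^{13}$

Write the exponent (13) as $ZK_+-\overline ZK_-+a^\dagger P+aR$, with

$$P=\tfrac12(\theta_1b^\dagger+\overline\theta_2b),\qquad R=\tfrac12(\theta_2b^\dagger+\overline\theta_1b),\qquad \kappa=[P,R]=\tfrac14(\overline\theta_1\theta_1-\overline\theta_2\theta_2).$$

Then

$$Xa=-Za^\dagger-P,\quad Xa^\dagger=-\overline Za+R,\quad XP=-\kappa a,\quad XR=\kappa a^\dagger .$$

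With $r^2=Z\overline Z$, it follows that $X^4a=(r^2+2\kappa)X^2a-\kappa^2a$. Let $f$ solve $f''''=(r^2+2\kappa)f''-\kappa^2f$, with $f=f'=f''=0$ and $f'''=1$ at $t=0$. Explicitly,

$$f=\frac{\lambda_+^{-1}\sinh\lambda_+t-\lambda_-^{-1}\sinh\lambda_-t}{\lambda_+^2-\lambda_-^2},\qquad \lambda_\pm=\tfrac12\left(\sqrt{r^2+4\kappa}\pm r\right),\tag{18}$$

understood as an entire function of $r^2$ and $\kappa$. Put $F=f''-\kappa f$. Differentiation verifies that

$$ga=F'a-Zf''a^\dagger-FP-Zf'R ,\tag{19}$$

and $ga^\dagger$ is its adjoint. Integrating $Xb=\frac12(\theta_1a^\dagger+\theta_2a)$ gives $gb\equiv\delta\, b+\tau_-a+\tau_+a^\dagger$ modulo $b^\dagger$, where

$$\tau_-=\tfrac12(F\theta_2-\overline Zf'\theta_1),\qquad \tau_+=\tfrac12(F\theta_1-Zf'\theta_2),$$

$$\delta=1-\kappa\int_0^tF\,dt'+\tfrac14f\,(Z\overline\theta_1\theta_2-\overline Z\,\overline\theta_2\theta_1).$$

On the other hand, the first three factors of Eq. (17) send $a$ to $v_-=\Delta(a-\gamma_+a^\dagger)$ and $a^\dagger$ to $v_+=\Delta^{-1}a^\dagger+\gamma_-v_-$, where $\Delta=e^{-\gamma_0/2}$. Modulo $b^\dagger$, the full product gives

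$$gb\equiv e^{-\mu/2}(b+\tfrac12\beta_1v_+)+\tfrac12\beta_4v_-,\quad ga\equiv v_--\tfrac12\beta_3\,gb,\quad ga^\dagger\equiv v_++\tfrac12\beta_2\,gb .$$

Comparing coefficients yields all eight parameters:

$$\begin{aligned}
\beta_2&=(F\overline\theta_1+\overline Zf'\overline\theta_2)/\delta, &\beta_3&=(F\overline\theta_2+Zf'\overline\theta_1)/\delta,\\
\mu&=-2\ln\delta, &\gamma_0&=-2\ln\Delta,\quad \Delta=F'+\tfrac12\beta_3\tau_-,\\
\gamma_+&=(Zf''-\tfrac12\beta_3\tau_+)/\Delta, &\gamma_-&=-(\overline Zf''+\tfrac12\beta_2\tau_-)/\Delta,\\
\beta_1&=2\Delta(\tau_++\gamma_+\tau_-)/\delta,\quad &\beta_4&=2\tau_-/\Delta-\delta\gamma_-\beta_1 .
\end{aligned}\tag{20}$$

The bodies of $\delta$ and $\Delta$ are positive, so Eq. (20) holds for all real $t$.

To compare with Ref. 5, set $y=rt$, $c=\cosh y$, $s=\sinh y$, and $\Phi=\overline\theta_2\theta_2\overline\theta_1\theta_1=-8\kappa^2$. At zeroth order in the $\theta_j$, one has $\delta=1$ and $\Delta=c$. Every higher-order term in Eq. (20) is consequently a polynomial in $y,s,c,c^{-1}$. The terms $\Phi\ln c$ in Eqs. (56) and (57) of Ref. 5 therefore cannot occur.

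The expansions needed for $\gamma_0$ are

$$F'=c+\frac{\kappa}{r^2}(ys-c+1)+\frac{\kappa^2}{r^4}\left[(\tfrac12y^2+3)c-2ys-3\right],$$

$$f'=\frac{c-1}{r^2}+\frac\kappa{r^4}(ys-2c+2)+O(\kappa^2).$$

They reproduce the $\mu$ of Ref. 5, whose fourth-order part is $\Phi(c-1-\frac12ys)/r^4$, and its $\gamma_0$ through second order. The fourth-order part of $\ln(\Delta/\delta)$ reduces to that of $\ln F'$. This gives the corrected term

$$({}_4\gamma_0)=\frac{\Phi}{8r^4c^2}\left[y^2-1-2ys-c(2ys+4)+c^2(8c-3-4ys)\right].\tag{21}$$

As $Z\to0$, it tends to $-\Phi t^4/16$, in agreement with the fermionic limit of Ref. 5.

## 7. Supersqueezing by an external field

Consider a real scalar $\varphi$ and a Dirac field $\psi$, both of mass $m>0$, in $d\ge1$ space dimensions. The local counterpart of Eq. (13) is the interaction

$$H_{\rm int}(t)=\int\left[\tfrac12V\varphi^2+\varphi\,(\psi^\dagger\theta+\theta^\dagger\psi)\right]d^dx .\tag{22}$$

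Here $V=V^\dagger$ is even and $\theta$ is an odd spinor. Both are smooth $\Lambda$-valued functions of compact support in spacetime. We ask at which times the initial vacuum has evolved into a supersqueezed state. The method adapts those used for Dirac particles in ordinary external fields$^{14}$ and for adiabatic vacua.$^{15}$

Let $\omega(p)=(p^2+m^2)^{1/2}$ and $Yw=[H_{\rm int},w]$, and write $\widetilde T=e^{itJ\omega}Te^{-itJ\omega}$. The interaction-picture transformation satisfies $i\dot g=\widetilde Yg$, with $g=1$ in the distant past.

Label each field by the momentum it adds. We say that a kernel has order $\nu$ if, for every $k$,

$$\sum_I\sup_{p,p'}\,(1+|p-p'|)^k\,\omega(p')^{-\nu}\,|T_I(p,p')|<\infty .\tag{23}$$

Orders add under multiplication, since $\omega(p)\le\text{const}\,(1+|p-p'|)\,\omega(p')$. Order zero implies boundedness by Schur's test. Order below $-d/2$ implies the Hilbert-Schmidt property.

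Each $\varphi$ supplies a factor $\omega^{-1/2}$. The $\theta$ part of $Y$ thus has order $-\frac12$ and the $V$ part has order $-1$, as do their time derivatives. The Dyson series therefore defines a Bogoliubov supertransformation $g(t)$. Its fermionic body is the identity, so $D$ is invertible. Time integrals and derivatives of operators are taken strongly, coefficient by coefficient.

Let $LT=\omega T+T\omega$. Its inverse divides a kernel by $\omega(p)+\omega(p')$ and lowers the order by one. Define $\eta_0=0$ and

$$L\eta_{n+1}=i\dot\eta_n-Y_{+-}-Y_{++}\eta_n+\eta_nY_{--}+\eta_nY_{-+}\eta_n .\tag{24}$$

By induction, $\eta_{n+1}-\eta_n$ and its time derivatives have order $-\frac32-n$, uniformly in time. The difference $\mathcal E=B-\widetilde\eta_dD$ vanishes in the past and satisfies

$$i\dot{\mathcal E}=(\widetilde Y_{++}-\widetilde\eta_d\widetilde Y_{-+})\,\mathcal E+\left[L(\widetilde\eta_d-\widetilde\eta_{d+1})\right]D .\tag{25}$$

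The last bracket has order $-\frac12-d$, so the source is Hilbert-Schmidt. Duhamel's formula shows that $\mathcal E$ is too. Hence $B(t_0)$ is Hilbert-Schmidt exactly when $\eta_d(t_0)$ is.

Let $k_\theta$ and $k_V$ be the orders of the first time derivatives of $\theta$ and $V$ that do not vanish identically at $t_0$, counting from zero. Set

$$\sigma=\min(k_\theta+\tfrac32,\;k_V+2).\tag{26}$$

If both are infinite, use $\sigma=d+1$ instead. At $t_0$, the derivative $\partial_t^jY$ has order $j+1-\sigma$. Induction in Eq. (24) shows that $\partial_t^l\eta_n(t_0)$ has order $l-\sigma$, and that

$$\partial_t^l\eta_n=-\sum_{j<n}i^jL^{-j-1}\partial_t^{j+l}Y_{+-}+(\text{order }l-\sigma-\tfrac32)\tag{27}$$

there. Indeed, the first two terms of Eq. (24) generate the sum. Every other term gains a half order from $Y$ and one order from $L^{-1}$. In particular, $\eta_d(t_0)$ is Hilbert-Schmidt if $\sigma>d/2$.

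Suppose instead that $\sigma\le d/2$. The two entries in Eq. (26) cannot be equal. For $l=0$ and $n=d$, Eq. (27) therefore has just one leading contribution, and the rest has order $-\sigma-\frac12$. Up to a constant, the leading kernel contains one of the blocks

$$\frac{\partial_t^{k_V}\widehat V(p-p')}{\sqrt{\omega(p)\omega(p')}\,[\omega(p)+\omega(p')]^{k_V+1}},\qquad
\frac{u_s^\dagger(-p')\,\partial_t^{k_\theta}\widehat\theta(p-p')}{\sqrt{\omega(p)}\,[\omega(p)+\omega(p')]^{k_\theta+1}},\tag{28}$$

where the $u_s$ are orthonormal positive-energy spinors.

Choose a Grassmann coefficient whose Fourier transform is nonzero, and a bounded set of $p-p'$ on which its square integral is positive. Integrate over the shell $\ell\le|p'|\le2\ell$. In the second case, the spin sum gives the projector $\Pi(-p')$, where $\Pi(p)=\frac12[1+(\alpha\cdot p+\beta m)/\omega]$. The shell is symmetric, and $\Pi(p')+\Pi(-p')\ge\frac12$ for large $\ell$.

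In both cases the leading kernel thus has square integral at least a positive constant times $\ell^{d-2\sigma}$. That of the remainder is $O(\ell^{d-2\sigma-1})$. The sum over dyadic shells diverges, so $\eta_d(t_0)$ is not Hilbert-Schmidt. Combining this with Sec. 4 gives the following result.

> *The evolution generated by Eq. (22) has a supersqueeze operator at time $t_0$ if and only if*
> $$\partial_t^j\theta(t_0,\cdot)=0\ \text{ for } 0\le j\le\tfrac{d-3}2,\qquad \partial_t^jV(t_0,\cdot)=0\ \text{ for } 0\le j\le\tfrac{d-4}2 .\tag{29}$$
> *Otherwise Eq. (8) has no solution with nonzero body.*

For $d=1,2$, the supersqueezed vacuum always exists. For $d=3$, it exists precisely at the instants when the odd field vanishes everywhere, whatever $V$ may be. In every dimension the scattering operator exists, uniquely up to a Grassmann-valued phase.

## 8. General supersqueezed states

For an even $v\in W_+$, the superdisplacement $\mathbf D(v)=\exp[v-v^\dagger]$ is continuous on $\mathcal A$ (see the Appendix). Let $\zeta=BD^{-1}$. Eq. (5) gives

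$$\mathbf D\,q(\zeta)\,\mathbf D^{-1}=q(\zeta)+\zeta v^\dagger-\tfrac12[v^\dagger,\zeta v^\dagger].$$

Apply $\mathbf D$ term by term to $\mathbf S|0\rangle=\mathcal Ne^{q(\zeta)}|0\rangle$, and use $\mathbf D|0\rangle=e^{-[v^\dagger,v]/2}e^v|0\rangle$. The general supersqueezed states with invertible $D$ are

$$\mathbf D\mathbf S|0\rangle=\mathcal N\exp\left(-\tfrac12[v^\dagger,v+\zeta v^\dagger]\right)\exp\left[q(\zeta)+v+\zeta v^\dagger\right]|0\rangle .\tag{30}$$

They belong to $\mathcal A$, so their $n$-particle components decay exponentially even after summing over all Grassmann coefficients.

We finish by determining which $\zeta$ occur. Let $\zeta:W_-\to W_+$ be any Hilbert-Schmidt generator. If $e^{q(\zeta)}|0\rangle$ has finite norm, so does its body. By Sec. 2, the bosonic body of $\zeta$ then has operator norm less than one.

Conversely, assume this inequality. Define $\overline\zeta w=(\zeta w^\dagger)^\dagger$ and $\Xi=\zeta+\overline\zeta$. The body of the real generator $\Xi$ is hermitian on bosons and antihermitian on fermions. Its spectrum lies in $(-1,1)\cup i\mathbb R$, so the holomorphic functional calculus defines

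$$X=\mathrm{artanh}\,\Xi,\qquad e^X=(1+\Xi)(1-\Xi^2)^{-1/2}.\tag{31}$$

Since artanh is odd and commutes with complex conjugation, $X$ is again an off-diagonal, real, Hilbert-Schmidt generator. Eq. (31) gives $D=(1-\overline\zeta\zeta)^{-1/2}$ and $BD^{-1}=\zeta$. Eq. (16) then yields

$$e^{q(X)}|0\rangle=\left[\mathrm{Ber}(1-\overline\zeta\zeta)\right]^{1/4}e^{q(\zeta)}|0\rangle .\tag{32}$$

> *For a Hilbert-Schmidt pair amplitude $\zeta$, the vector $e^{q(\zeta)}|0\rangle$ has finite norm if and only if the bosonic body of $\zeta$ has norm less than one. Every such vector is proportional to a supersqueezed vacuum generated by pair terms alone.*

Thus the boson-boson, boson-fermion, and fermion-fermion pair amplitudes must all be Hilbert-Schmidt, but only the body of the first is limited in size. This gives the field-theoretic "two-photon" and "photon-photino" states anticipated in Ref. 5.

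## APPENDIX: Estimates for supersqueeze and superdisplacement operators

Let $y_I\ge0$ be summable, with sum $y$. Define $e_k=\sum y_{I_1}\cdots y_{I_k}$, the sum being over ordered $k$-tuples of pairwise disjoint sets. Empty sets are allowed. For every $\epsilon>y_\emptyset$,

$$e_k\le C_\epsilon\,\epsilon^k .\tag{A1}$$

To see this, take $y_\emptyset<\epsilon'<\epsilon$. Choose $N$ so that the sets not meeting $\{1,\ldots,N\}$ have total weight at most $\epsilon'$. In a disjoint family, at most $N$ sets meet $\{1,\ldots,N\}$. Therefore

$$e_k\le\sum_{j\le N}\binom kjy^j\epsilon'^{\,k-j},$$

which is $\epsilon'^{\,k}$ times a polynomial in $k$. This proves Eq. (A1). Taking $y_I=\|T_I\|$ gives $\|T^k\|\le e_k$ in any of our algebra norms. For scalars, this is the known quasinilpotence of souls.$^{11}$

Next let $X$ be a restricted generator and $\chi\in\mathcal F_n$. Pair creation and annihilation are bounded by $n+2$ times the corresponding Hilbert-Schmidt norms. The one-body term is bounded by $n$ times its operator norm. Thus, with norms summed over particle number,

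$$\|q(X_I)\chi\|\le(n+2)\,|X_I|\,\|\chi\| .\tag{A2}$$

Only disjoint Grassmann monomials contribute to $q(X)^k$. With $y_I=|X_I|$, this gives

$$\|q(X)^k\chi\|_{\rho'}\le e_k\,(n+2)(n+4)\cdots(n+2k)\,\rho'^{-n/2-k}\|\chi\| .$$

Suppose that $\rho+2|X_\emptyset|<\rho'<1$, and put $\epsilon=(\rho'-\rho)/2$. After division by $k!$, Eq. (A1) and the binomial series bound the sum over $k$ by

$$C_\epsilon\,\rho'^{-n/2}(1-2\epsilon/\rho')^{-n/2-1}\|\chi\|\le C_\epsilon\,\rho^{-n/2-1}\|\chi\| .$$

Consequently, for all $\chi\in\mathcal A_\rho$,

$$\sum_k\frac{\|q(X)^k\chi\|_{\rho'}}{k!}\le \text{const}\,\|\chi\|_\rho,\qquad \rho+2|X_\emptyset|<\rho'<1 .\tag{A3}$$

The soul affects only the constant. This fact replaces nilpotency.

Absolute convergence allows us to sum the identity $q^kw=\sum_j\binom kj(X^jw)q^{k-j}$, which gives Eq. (7). If $X$ is real, then $q^\dagger=-q$. Collecting terms of equal degree in $\langle e^q\chi,e^q\chi'\rangle$ then shows that $e^q$ preserves the inner product.

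If $X$ is bodyless, Eq. (A3) holds for every $\rho<\rho'$. Hence $e^{q(X)}$ is continuous on $\mathcal A$, with inverse $e^{-q(X)}$.

If $X$ is ordinary and real, with $|X|<1/8$, take $\rho=\frac14$ and $\rho'=\frac12$. The operator $e^{q(X)}$ extends to an isometry of ordinary Fock space. Its adjoint $e^{-q(X)}$ does too, so it is unitary. Its block from $\mathcal F_n$ to $\mathcal F_{n'}$ has norm at most

$$\min\left(1,\;C\,2^{\,n-n'/2}\right)\le C^\vartheta\,2^{\vartheta(n-n'/2)},\qquad 0<\vartheta\le1 .\tag{A4}$$

Given any $\rho<1$, choose $\vartheta$ with $2^\vartheta\le\rho^{-1/2}$, and then $2^{-\vartheta}<\rho'<1$. Summing Eq. (A4) over $n'$ shows that $e^{\pm q(X)}$ maps $\mathcal A_\rho$ boundedly into $\mathcal A_{\rho'}$. This completes the two cases needed in Sec. 4.

Finally, let $w$ be an even field and $\chi\in\mathcal F_n$. Put $x=2\|w\|/\sqrt{\rho'}$. For $0<\epsilon<1$, the Cauchy-Schwarz inequality gives

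$$\sum_k\frac{\|w^k\chi\|_{\rho'}}{k!}\le\|\chi\|_{\rho'}\sum_k\binom{n+k}k^{1/2}\frac{x^k}{\sqrt{k!}}\le\|\chi\|_{\rho'}\,(1-\epsilon)^{-(n+1)/2}e^{x^2/2\epsilon}.\tag{A5}$$

Taking $\rho'(1-\epsilon)=\rho$ proves that superdisplacements are continuous on $\mathcal A$.
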